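# A short proof that lattice approximations of reflected stochastic heat equations converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Zhang proved that the lattice approximations of the reflected stochastic heat equation with multiplicative space-time white noise converge in $L^p(\Omega;C([0,T]\times[0,1]))$ for every $p\ge1$. We give a short, self-contained proof. The solution, mollified in space at scale $n^{-1/2}$, almost solves the scheme of mesh $1/n$, so the discrete maximum principle compares the two directly. The proof needs no theory of obstacle problems, no penalization, no compactness argument and no continuum heat kernel. It also gives an explicit error bound.

## 1. The theorem

Let $W$ be a space-time white noise on $\mathbb R_+\times[0,1]$. Let $u_0\ge0$ be a continuous function on $[0,1]$ vanishing at $0$ and $1$. Consider the equation
$$
\partial_tu=\partial_x^2u+f(t,x,u)+\sigma(t,x,u)\dot W+\eta,\qquad u\ge0, \tag{1}
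$$
with $u(0,\cdot)=u_0$ and $u(t,0)=u(t,1)=0$. The coefficients are measurable, and for each $T$ there is a constant $c_T$ such that, for $t\le T$,
$$
|f(t,x,v)-f(t,y,v')|+|\sigma(t,x,v)-\sigma(t,y,v')|\le c_T\,(|x-y|+|v-v'|), \tag{H1}
$$
$$
|f(t,x,v)|+|\sigma(t,x,v)|\le c_T\,(1+|v|). \tag{H2}
$$
These are the hypotheses used in [Z]. The arXiv text of [Z] displays only $f$ in (H2), but it uses the bound on $\sigma$ in the proof of its Proposition 5.1. That bound cannot simply be omitted: $\sigma=1/t$ is allowed by (H1) and makes (1) meaningless.

**Notation.** We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the inner product and norm of $L^2(0,1)$. For a function $v$ of time and of a continuous or discrete space variable, $\|v\|_t$ is the supremum of $|v|$ over space and over times in $[0,t]$. For $\psi\in L^2(0,1)$ and a predictable field $\Phi=(\Phi_1,\Phi_2)$ with locally bounded paths, put
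$$
J_t(\psi,\Phi)=\int_0^t\!\!\int_0^1\psi(y)\big[\Phi_1(s,y)\,dy\,ds+\Phi_2(s,y)\,W(ds,dy)\big].
$$

**The equation.** A solution of (1) is a pair $(u,\eta)$. The field $u\ge0$ is continuous and adapted, with the stated initial and boundary values. The adapted random measure $\eta\ge0$ on $\mathbb R_+\times(0,1)$ charges no set $\{t\}\times(0,1)$, and satisfies $\int_0^t\!\int_0^1x(1-x)\,d\eta<\infty$ and $\int u\,d\eta=0$. Finally, with $F(s,y)=(f,\sigma)(s,y,u(s,y))$,
$$
(u(t),\phi)=(u_0,\phi)+\int_0^t(u(s),\phi'')\,ds+J_t(\phi,F)+\int_0^t\!\!\int_0^1\phi\,d\eta\quad\text{a.s.} \tag{2}
$$
for all $t$ and all $\phi\in C^2([0,1])$ vanishing at $0$ and $1$. By right-continuity, the null set can be chosen independently of $t$.

**The scheme.** For $n\ge2$ put
$$
x_k=\frac kn,\qquad \kappa(y)=\frac{\lfloor ny\rfloor}{n},\qquad \chi_k=n\mathbf 1_{[x_k,x_{k+1})},\qquad \Delta_nz_k=n^2(z_{k+1}-2z_k+z_{k-1}).
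$$
The scheme is the system of reflected SDEs
$$
u^n_k(t)=u_0(x_k)+\int_0^t\Delta_nu^n_k(s)\,ds+J_t(\chi_k,F^n)+\eta^n_k(t),\qquad 0<k<n, \tag{3}
$$
with $u^n_0=u^n_n=0$. Here $u^n(t,\cdot)$ is the piecewise linear function with values $u^n_k(t)$ at $x_k$, and
$$
F^n(s,y)=(f,\sigma)\big(s,\kappa(y),u^n(s,\kappa(y))\big).
$$
The processes $u^n_k\ge0$ and $\eta^n_k$ are continuous and adapted. Each $\eta_k^n$ is nondecreasing, starts at $0$, and satisfies $\int u^n_k\,d\eta^n_k=0$.

For existence of solutions, see [NP, DP, XZ] for (1) and [LS] for (3). We use nothing about the solutions beyond the definitions above.

**Theorem.** *Assume (H1) and (H2). For every $T>0$ and $p\ge1$,*
$$
\lim_{n\to\infty}E\Big[\sup_{t\le T,\;x\in[0,1]}|u^n(t,x)-u(t,x)|^p\Big]=0. \tag{4}
$$
*More precisely, let $m(h)=\sup\{|u(t,x)-u(t,y)|:t\le T,\ |x-y|\le h\}$. For $p\ge16$,*
$$
E\|u^n-u\|_T^p\le C\big(E[m(n^{-1/2})^p]+n^{-p/8}\big). \tag{5}
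$$

Throughout, $C$ denotes constants depending only on $p$, $T$, $c_T$ and $\sup u_0$.

## 2. Previous work and what is new

Equation (1) was introduced by Nualart and Pardoux [NP] for $\sigma=1$. For general $\sigma$, existence is due to Donati-Martin and Pardoux [DP] and uniqueness to Xu and Zhang [XZ]. Gyöngy [G] proved convergence of the scheme without reflection.

Statement (4) is Zhang's theorem [Z, Theorem 2.1], and his is the only earlier proof that I know. Dai and J. Zhang [DZ] follow the same route for elliptic equations. The scaling limits in [FO, FL] concern convergence in law at equilibrium and do not give (4).

Zhang's proof has three parts.

1. He proves existence, uniqueness and stability for Skorohod problems in time-dependent domains.
2. He proves convergence of a scheme for deterministic parabolic obstacle problems. For smooth obstacles this uses penalization, an $L^2$ bound on the reflection terms, strong and weak compactness, and identification of the limit. An approximation argument and the stability theorem of [NP] then cover continuous obstacles.
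3. He compares several auxiliary random fields in mild form. This uses Gyöngy's estimates on the regularity and convergence of discrete Green functions, and the Garsia–Rodemich–Rumsey lemma.

**What is new** here is a direct proof of (4), together with the bound (5), whose exponents are not optimized. We insert the mollified cell indicators into (2) as test functions. The resulting processes satisfy the lattice equations up to a small error, and their reflection terms act only when the processes are close to zero. This is enough for the maximum principle.

The reflection terms therefore never have to be estimated or shown to converge, and no auxiliary reflected problem is solved. Part 2 above disappears. Part 1 is replaced by Lemma 1, and part 3 by one maximal inequality on the lattice. From stochastic analysis we quote only the Burkholder–Davis–Gundy inequality and the stochastic Fubini theorem.

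**Borrowed ideas.** Inserting a mollified solution into a monotone scheme is Krylov's device for Bellman equations [K]; see also [BJ]. Controlling the reflection in the supremum norm and then applying Gronwall's lemma follows [NP, XZ, Z], and Lemma 1 plays the role of [Z, Lemma 3.2]. The sine expansion in Lemma 2 is as in [G]. Lemma 3 uses the factorization method of [DKZ]. All three lemmas are proved here.

## 3. Three lemmas

By Hölder's inequality it suffices to treat $p\ge16$. We fix such a $p$, and $T>0$.

### The maximum principle

**Lemma 1.** *Let $M,\delta\ge0$. Let $z_0,\dots,z_n$ be continuous functions on $[0,t]$, with $z_k(s)\le M$ whenever $s=0$ or $k\in\{0,n\}$. Suppose that for $0<k<n$,*
$$
z_k(s)-z_k(r)\le\int_r^s\big(\Delta_nz_k(q)+\delta\big)\,dq\qquad\text{whenever } z_k>M \text{ on } [r,s].
$$
*Then $z_k\le M+\delta t$ on $[0,t]$ for all $k$.*

*Proof.* Take $\delta'>\delta$ and let $(s,k)$ maximize $z_k(s)-\delta's$. Suppose the maximum exceeds $M$. Then $s>0$, $0<k<n$ and $\Delta_nz_k(s)\le0$. For $r<s$ close to $s$, we have $z_k>M$ and $\Delta_nz_k+\delta<\delta'$ on $[r,s]$. Hence $z_k(s)-z_k(r)<\delta'(s-r)$, contradicting maximality. So the maximum is at most $M$. Let $\delta'\downarrow\delta$. ∎

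### The mollifier

Fix once and for all a smooth even probability density $\rho_1$, supported in $[-1,1]$ and nonincreasing on $\mathbb R_+$. Put
$$
\varepsilon=n^{-1/2},\qquad \rho(x)=\varepsilon^{-1}\rho_1(x/\varepsilon),\qquad Rg=\rho*\tilde g,
$$
where $\tilde g$ is the odd $2$-periodic extension of $g\in L^2(0,1)$. The function $Rg$ is smooth, odd and $2$-periodic, so it vanishes at $0$ and $1$. For $x\in[0,1]$,
$$
Rg(x)=\int_0^1\big[\rho(x-y)-\rho(x+y)-\rho(2-x-y)\big]g(y)\,dy .
$$
We need three properties.

* **(R1)** The kernel in brackets lies between $0$ and $\rho(x-y)$. Indeed, at most one of the subtracted terms is nonzero, and $|x-y|\le\min(x+y,\,2-x-y)$.
* **(R2)** We have $(Rg,h)=(g,Rh)$ and $((Rg)'',h)=(g,(Rh)'')$. Indeed, the kernel is symmetric, and remains so when $\rho$ is replaced by $\rho''$.
* **(R3)** The orthonormal basis $e_j(x)=\sqrt2\sin(j\pi x)$ satisfies $Re_j=\mu_je_j$, where $\mu_j=\int\rho(x)\cos(j\pi x)\,dx$. Clearly $|1-\mu_j|\le\min(2,\pi j\varepsilon)$. Thus $I-R$ has norm at most $2$ on $L^2(0,1)$, and $|(I-R)g|_2\le\varepsilon|g'|_2$ for every finite linear combination $g$ of the $e_j$.

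### The linear lattice equation

Let $P_t=e^{t\Delta_n}$ on $\mathbb R^{n-1}$, with zero boundary values. This is the transition matrix of a random walk killed at $0$ and $n$, so its entries are nonnegative and its row sums are at most $1$. Put
$$
G_{t,k}=\sum_{l=1}^{n-1}P_t(k,l)\,\chi_l .
$$

**Lemma 2.** *For $t>0$ and $0<k,l<n$,*
$$
nP_t(k,l)\le t^{-1/2},\qquad |G_{t,k}|_2\le t^{-1/4},\qquad |(I-R)G_{t,k}|_2\le C\varepsilon^{1/4}t^{-3/8}.
$$

*Proof.* The vectors $(n^{-1/2}e_j(x_k))_k$, $0<j<n$, form an orthonormal eigenbasis of $-\Delta_n$, with eigenvalues $\lambda_j=4n^2\sin^2\frac{j\pi}{2n}\ge4j^2$. Hence $nP_t(k,l)=g(x_l)$ and $G_{t,k}=g\circ\kappa$, where
$$
g=\sum_{j=1}^{n-1}e^{-\lambda_jt}e_j(x_k)\,e_j .
$$
We have
$$
|g|\le2\sum_{j\ge1}e^{-4j^2t}\le 2\int_0^\infty e^{-4x^2t}dx\le t^{-1/2},\qquad
|g'|_2^2\le2\pi^2\sum_{j\ge1}j^2e^{-8j^2t}\le Ct^{-3/2}.
$$
This gives the first bound. The second follows because $G_{t,k}\ge0$ has integral at most $1$.

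Cauchy–Schwarz on each cell gives $|g\circ\kappa-g|_2\le n^{-1}|g'|_2$. So by (R3),
$$
|(I-R)G_{t,k}|_2\le2|g\circ\kappa-g|_2+|(I-R)g|_2\le3\varepsilon|g'|_2\le C\varepsilon t^{-3/4}.
$$
The left side is also at most $2t^{-1/4}$. The geometric mean of these two estimates, with weights $1/4$ and $3/4$, is the third bound. ∎

For an operator $B$ on $L^2(0,1)$, let $w=w[B,\Phi]$ be the continuous solution of the linear system
$$
w_k(t)=\int_0^t\Delta_nw_k(s)\,ds+J_t(B\chi_k,\Phi)\quad(0<k<n),\qquad w_0=w_n=0 .
$$

**Lemma 3.** *Let $(B,\theta)$ be either $(I,1)$ or $(I-R,\varepsilon^{1/4})$, and let $\tau\le T$ be a stopping time. Suppose that $|\Phi(s,y)|\le H_s$ for $s\le\tau$ and all $y$, where $H$ is a nondecreasing process, not necessarily adapted, with $EH_T^p<\infty$. Then*
$$
E\|w[B,\Phi]\|_{t\wedge\tau}^p\le C\theta^p\int_0^tEH_s^p\,ds,\qquad t\le T .
$$

*Proof.* Replacing $\Phi$ by $\Phi\mathbf 1_{\{s\le\tau\}}$ does not change $w$ up to time $\tau$, so we may assume $\tau=T$. With $X_k(t)=J_t(B\chi_k,\Phi)$, variation of constants gives $w(t)=\int_0^tP_{t-r}\,dX(r)$.

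Put $\alpha=1/10$ and $Y(s)=\int_0^s(s-r)^{-\alpha}P_{s-r}\,dX(r)$. In coordinates,
$$
Y_k(s)=\int_0^s\!\!\int_0^1(s-r)^{-\alpha}\,(BG_{s-r,k})(y)\,\big[\Phi_1(r,y)\,dy\,dr+\Phi_2(r,y)\,W(dr,dy)\big].
$$
In both cases Lemma 2 gives $|BG_{r,k}|_2\le C\theta r^{-3/8}$ for $r\le T$. Apply Cauchy–Schwarz to the drift and Burkholder–Davis–Gundy to the stochastic integral, and then bound $|\Phi|$ by $H_s$. Since $2\alpha+3/4<1$,
$$
E|Y_k(s)|^p\le C\Big(\theta^2\int_0^Tr^{-2\alpha-3/4}\,dr\Big)^{p/2}EH_s^p\le C\theta^p\,EH_s^p. \tag{6}
$$

Since $\int_r^t(t-s)^{\alpha-1}(s-r)^{-\alpha}ds=\pi/\sin(\pi\alpha)$, the stochastic Fubini theorem [W, Theorem 2.6] gives, for each $t$,
$$
w(t)=\frac{\sin(\pi\alpha)}{\pi}\int_0^t(t-s)^{\alpha-1}P_{t-s}Y(s)\,ds\quad\text{a.s.}
$$
That theorem applies because $(t-s)^{\alpha-1}ds$ is a finite measure and the integrands defining $Y(s)$ are bounded in $L^2(\Omega\times[0,T]\times[0,1])$, uniformly in $s$.

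By Jensen's inequality and Lemma 2,
$$
|(P_rY)_k|^p\le\sum_lP_r(k,l)|Y_l|^p\le r^{-1/2}\,\frac1n\sum_l|Y_l|^p .
$$
The function $r^{\alpha-1-1/(2p)}$ lies in $L^{p/(p-1)}(0,T)$, because $\alpha p>3/2$. Hölder's inequality therefore gives
$$
\max_k|w_k(t)|^p\le C\int_0^t\frac1n\sum_l|Y_l(s)|^p\,ds .
$$
The right side is nondecreasing in $t$ and $w$ is continuous, so the right side also bounds $\|w\|_t^p$. Take expectations and use (6). ∎

## 4. Proof of the theorem

### Step 1. Moments of the scheme

Let $v=w[I,F^n]$. By (3),
$$
d(u^n_k-v_k)=\Delta_n(u^n-v)_k\,ds+d\eta^n_k .
$$
Fix $t\le T$ and put $M=\|v\|_t+\sup u_0$. On a subinterval of $[0,t]$ where $u^n_k-v_k>M$, we have $u^n_k>0$, so $\eta^n_k$ is constant there. Lemma 1 with $\delta=0$ gives $u^n_k-v_k\le M$. Since $u^n\ge0$,
$$
\|u^n\|_t\le2\|v\|_t+\sup u_0 .
$$
For $K>\sup u_0$, let $\tau=T\wedge\inf\{t:\|u^n\|_t\ge K\}$. By (H2) and Lemma 3,
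$$
E\|u^n\|^p_{t\wedge\tau}\le C+C\int_0^tE\|u^n\|_{s\wedge\tau}^p\,ds .
$$
Apply Gronwall's lemma and let $K\to\infty$. This gives
$$
\sup_nE\|u^n\|_T^p\le C. \tag{7}
$$

### Step 2. The mollified solution almost solves the scheme

The odd periodic extension $\tilde u$ is continuous, because $u$ vanishes at $0$ and $1$. Put
$$
\omega_t=\sup\{|\tilde u(s,x)-\tilde u(s,y)|:\ s\le t,\ x,y\in\mathbb R,\ |x-y|\le4\varepsilon\}.
$$
Then $\omega_t\le2\|u\|_t$. Also $\omega_T\le8m(\varepsilon)$, which tends to $0$ a.s. as $n\to\infty$. Define
$$
a(s,x)=n\int_x^{x+1/n}(Ru(s))(y)\,dy\quad(x\in\mathbb R),\qquad a_k(s)=a(s,x_k)\quad(0\le k\le n).
$$
Since $a_k(s)$ is a weighted average of $\tilde u(s,\cdot)$ over $[x_k-2\varepsilon,x_k+2\varepsilon]$,
$$
|a_k(s)-u(s,y)|\le\omega_s\qquad\text{for } y\in[0,1] \text{ with } |y-x_k|\le2\varepsilon. \tag{8}
$$

For $0<k<n$, take $\phi_k=R\chi_k$ as test function in (2). By (R2), $(u(s),\phi_k)=a_k(s)$ and $(u(s),\phi_k'')=\partial_x^2a(s,x_k)$. So (2) becomes
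$$
da_k=(\Delta_na_k+\gamma_k)\,ds+dJ_s(R\chi_k,F)+dL_k, \tag{9}
$$
where
$$
\gamma_k(s)=\partial_x^2a(s,x_k)-\Delta_na_k(s),\qquad L_k(s)=\int_0^s\!\!\int_0^1\phi_k\,d\eta .
$$

The residual $\gamma_k$ is small. Since $\int\rho^{(4)}=0$, we have
$$
|\rho^{(4)}*\tilde u(s)|\le\omega_s\int|\rho^{(4)}|=C\varepsilon^{-4}\omega_s .
$$
Taylor's formula and the choice $\varepsilon=n^{-1/2}$ then give
$$
|\gamma_k(s)|\le n^{-2}\sup_x|\partial_x^4a(s,x)|\le Cn^{-2}\varepsilon^{-4}\omega_s=C\omega_s. \tag{10}
$$

The term $L_k$ acts only when $a_k$ is small. By (R1), $\phi_k$ is nonnegative and vanishes for $|y-x_k|>2\varepsilon$. Thus $a_k\ge0$ and $L_k$ is nondecreasing. If $a_k(s)>\omega_s$, then (8) shows that $u(s,\cdot)>0$ on the support of $\phi_k$. Since $\eta$ does not charge $\{u>0\}$,
$$
L_k\text{ is constant on every subinterval of }[0,t]\text{ on which }a_k>\omega_t. \tag{11}
$$

### Step 3. Pathwise comparison

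Put
$$
w=w[I,F^n-F]+w[I-R,F],\qquad z_k=u^n_k-a_k-w_k\quad(0\le k\le n).
$$
The forcing term of $w_k$ is $J(\chi_k,F^n)-J(R\chi_k,F)$. So by (3) and (9),
$$
dz_k=(\Delta_nz_k-\gamma_k)\,ds+d\eta^n_k-dL_k,\qquad 0<k<n .
$$
Fix $t\le T$ and put $M=\|w\|_t+\omega_t$. The following hold on $[0,t]$.

* If $s=0$ or $k\in\{0,n\}$, then $w_k(s)=0$ and $u^n_k(s)=u(s,x_k)$. So $|z_k(s)|\le M$ by (8).
* On an interval where $z_k>M$, we have $u^n_k>a_k\ge0$. So $\eta^n_k$ is constant there.
* On an interval where $z_k<-M$, we have $a_k>u^n_k+\omega_t\ge\omega_t$. So $L_k$ is constant there, by (11).

Both $\eta_k^n$ and $L_k$ are nondecreasing. By (10), Lemma 1 therefore applies to $z$ and to $-z$ with $\delta=C\omega_t$. It gives $\|z\|_t\le\|w\|_t+C\omega_t$.

Each value $u^n(s,x)$ is a convex combination of values $u^n_k(s)=a_k(s)+w_k(s)+z_k(s)$ with $|x-x_k|\le1/n$. Using (8) once more, we obtain
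$$
\|u^n-u\|_t\le2\|w\|_t+C\omega_t\qquad\text{for all }t\le T,\ \text{a.s.} \tag{12}
$$

### Step 4. Conclusion

For $K>\sup u_0$, now let $\tau=T\wedge\inf\{t:\|u\|_t\ge K\}$. Put $D(t)=E\|u^n-u\|_{t\wedge\tau}^p$, which is finite by (7). For $s\le\tau$, (H1) and (H2) give
$$
|F^n-F|(s,y)\le C\big(n^{-1}+\|u^n-u\|_{s\wedge\tau}+\omega_\tau\big),\qquad |F(s,y)|\le C(1+\|u\|_\tau).
$$
Apply Lemma 3 to the two summands of $w$ in (12). Since $\varepsilon^{1/4}=n^{-1/8}$,
$$
D(t)\le C\int_0^tD(s)\,ds+CE\omega_\tau^p+Cn^{-p/8}\big(1+E\|u\|_\tau^p\big).
$$
By Gronwall's lemma,
$$
E\|u^n-u\|_\tau^p\le CE\omega_\tau^p+Cn^{-p/8}\big(1+E\|u\|_\tau^p\big), \tag{13}
$$
with $C$ independent of $n$ and $K$.

For fixed $K$, the right side of (13) tends to $0$ as $n\to\infty$, because $\|u\|_\tau\le K$, $\omega_\tau\le2K$ and $\omega_\tau\to0$ a.s. Together with (7), this shows that $E\|u\|_\tau^p\le C$, uniformly in $K$.

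Now let $K\to\infty$. Since $u$ is continuous, almost surely $\tau=T$ for all large $K$. Monotone convergence gives $E\|u\|_T^p\le C$, and (13) yields (5).

Finally, $m(n^{-1/2})\le2\|u\|_T$ and $m(n^{-1/2})\to0$ a.s. Dominated convergence in (5) gives (4). ∎
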